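\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Xg}{\mathfrak{X}}
\newcommand{\Yg}{\mathfrak{Y}}
\newcommand{\Zg}{\mathfrak{Z}}
\newcommand{\Ug}{\mathfrak{U}}
\newcommand{\Rg}{\mathfrak{R}}
\newcommand{\Ng}{\mathfrak{N}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Oh}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
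\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Substacks of the stack of formal groups]{Flat Hopf algebroids and the substacks of the stack of formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a $\BP_*$-algebra of finite height to induce a flat Hopf algebroid, and we determine the associated stack. This removes the hypothesis of Landweber exactness from theorems of M. Hovey, N. Strickland and N. Naumann. More generally, every connected algebraic substack of the stack of $p$-local formal groups which contains a point of finite height is locally closed. The last condition is needed: we construct an algebraic substack, supported at infinite height, whose inclusion is not even representable.
\end{abstract}

\maketitle

\section{Introduction}

Computations with the Adams--Novikov spectral sequence usually begin by trading $\BP_*$ for a smaller ring. Every $\BP_*$-algebra $R$ induces a Hopf algebroid $(R,\Gamma_R)$. If this Hopf algebroid is flat, its comodules are the quasi-coherent sheaves on the image $\Yg_R$ of $\Spec R$ in the stack $\Xg$ of $p$-local formal groups. Two algebras with the same image therefore give a change of rings theorem, and one would like to know when $\Gamma_R$ is flat and what $\Yg_R$ is.

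The known answers assume Landweber exactness. M. Hovey and N. Strickland \cite{HS} proved that the comodule category of a Landweber exact $\BP_*$-algebra depends only on its height, and they indicate a version over quotients of $\BP_*$ by suitable regular sequences. N. Naumann \cite[Theorem 26]{N} showed that for a Landweber exact $\BP_*/I_n$-algebra of height $N$, the image is the stack of formal groups of height between $n$ and $N$. This geometry was developed further by P. Goerss \cite{G}, who also shows that the closed height strata are the only reduced closed substacks, and by S. Hollander \cite{Ho}. See \cite{BH} for the derived theory and \cite{Li} for a recent equivariant exact functor theorem. These results start from a morphism which is flat over a given stack. Flatness of $\Gamma_R$ is a weaker condition, as noted after \cite[Proposition 16]{N}: it only says that $\Spec R$ is flat over its own image, and a priori this image need not be locally closed.

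In this paper we start from an arbitrary $\BP_*$-algebra $R$. It breaks up canonically into \emph{blocks}, each carrying an interval $[n,N]$ of heights, and both questions reduce to the blocks. Let $R$ be a block with $n<\infty$, where $N=\infty$ is allowed, and let $J$ be the largest invariant ideal which annihilates $R$. We show that $\Gamma_R$ is flat over $R$ if and only if
\[ v_n,v_{n+1},\ldots\ \text{ is regular on } R/I_nR\qquad\text{and}\qquad \Tor_1^{\BP_*/J}(\BP_*/I_n,R)=0, \]
and that $\Yg_R$ is then the part of height at most $N$ of the closed substack defined by $J$. The case $J=I_n$ is Naumann's theorem together with its converse. We obtain a complete answer for all algebras which are of finite height, or noetherian, or reduced, or connectively graded. The result may be viewed as a chromatic analogue of the classification of solid rings by A. Bousfield and D. Kan \cite{BK}.

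It is natural to hope that the same statement holds for the one remaining kind of block, that with $n=N=\infty$. We prove that it does not. There is such a block for which $\Gamma_R$ is flat and the monomorphism $\Yg_R\to\Xg$ is not representable. In particular, the question whether all monomorphisms of algebraic stacks are representable \cite[Remark 21]{N} has a negative answer already for the target $\Xg$. The example was suggested by D. Lazard's non-surjective epimorphism of zero-dimensional local rings \cite{La}. We do not attempt to classify substacks of this kind.

The paper is arranged as follows. Section \ref{prelim} fixes notation, recalls the Landweber exact case and introduces blocks. Section \ref{descent} derives from two classical descent results some criteria for a formal group to lie in $\Yg_R$. The main result, Theorem \ref{main}, is proved in section \ref{change}. Its key step is a deformation argument: a specialisation inside $\Spec R$ forces $\Yg_R$ to contain all the heights in between. Section \ref{infinite} contains the example at infinite height.

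\section{Preliminaries on the stack of formal groups}\label{prelim}

\subsection{Induced Hopf algebroids}
Fix a prime $p$. Put $A:=\BP_*=\Z_{(p)}[v_1,v_2,\ldots]$, $v_0:=p$ and $I_n:=(v_i\mid 0\le i<n)$ for $0\le n\le\infty$. Let $(A,\Gamma)$, with $\Gamma:=\BP_*\BP[u^{\pm1}]$, be the flat Hopf algebroid of $p$-typical formal group laws and all their isomorphisms. We normalise $u$ so that
\begin{equation}\label{eta}
\eta_R(v_n)\equiv u^{p^n-1}\eta_L(v_n)\pmod{I_n\Gamma}.
\end{equation}
The associated stack $\Xg$ is the stack of formal groups over $\Z_{(p)}$. As in \cite{N}, stacks are taken for the fpqc topology, and a stack is \emph{algebraic} if it has affine diagonal and admits a faithfully flat morphism from an affine scheme.

An invariant ideal $J\subseteq A$ defines a closed substack $\Zg(J)\subseteq\Xg$, and we write $\Zg^n:=\Zg(I_n)$. We put $\Ug^{\le N}:=\Xg-\Zg^{N+1}$ for $N<\infty$ and $\Ug^{\le\infty}:=\Xg$. The \emph{height} of a prime $\pg$ of an $A$-algebra $R$ is the least $n$ with $v_n\notin\pg$, or $\infty$ if there is none. The height of $R$ is the supremum of the heights of its primes.

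For $A$-algebras $T$ and $R$ we put
\[ \Gamma(T,R):=T\otimes_A\Gamma\otimes_AR,\qquad \Gamma_R:=\Gamma(R,R), \]
so that $\Spec\Gamma(T,R)=\Spec T\times_\Xg\Spec R$. The stack associated with $(R,\Gamma_R)$ is the image $\Yg_R$ of $\Spec R\to\Xg$, whose objects are those formal groups which fpqc locally come from $R$ \cite[4.1]{N}. The ideal
\[ J(R):=\ker\bigl(A\to\Gamma(A,R)\bigr) \]
is the largest invariant ideal annihilating $R$. It defines the smallest closed substack containing $\Yg_R$.

\begin{defn}
An $A$-algebra $R$ is \emph{admissible} if $\Gamma_R$ is flat over $R$.
\end{defn}

The algebraic substacks of $\Xg$ are exactly the $\Yg_R$ with $R$ admissible. Indeed, if $\Yg\subseteq\Xg$ has a presentation $U\to\Yg$, then $\Spec R:=U\times_\Xg\Spec A$ is another one, and $\Spec\Gamma_R=\Spec R\times_\Yg\Spec R$.

Let $n<\infty$. An $A/I_n$-algebra $R$ is \emph{Landweber exact over $A/I_n$} if $v_m$ acts injectively on $R/I_mR$ for all finite $m\ge n$. We will use the following result. Its first part is due to P. Landweber \cite{L} and N. Yagita \cite{Y}; for the formulation see \cite[Proposition 27 and Theorem 26]{N}.

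\begin{theorem}\label{known}
Let $n<\infty$ and let $R\ne0$ be an $A/I_n$-algebra of height $N$. Then $\Spec R\to\Zg^n$ is flat if and only if $R$ is Landweber exact over $A/I_n$. In this case $\Spec R\to\Zg^n\cap\Ug^{\le N}$ is faithfully flat.
\end{theorem}

\begin{remark}
If $R$ is an evenly graded $A$-algebra, then $\Gamma_R$ is a Laurent polynomial ring over $R\otimes_A\BP_*\BP\otimes_AR$, and $\Gamma_R$-comodules are the evenly graded comodules of the latter. So our results contain the usual graded statements. For ungraded algebras the variable $u$ cannot be omitted from Theorem \ref{known}, since $(p,v_1-1)$ is invariant under strict isomorphisms; cf.\ \cite[Remark 7.2]{NSO}. We read \cite{N} with this convention.
\end{remark}

\subsection{Blocks}
Let $R$ be an $A$-algebra. Call an integer $m\ge0$ a \emph{break} of $R$ if the closed set $V(I_mR)\subseteq\Spec R$ is also open, and let $e_m\in R$ be the idempotent with this support. Note that $0$ is always a break.

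\begin{defn}
The \emph{blocks} of $R$ are the non-zero rings in the following list.
\begin{itemize}
\item[i)] For consecutive breaks $n<N+1$, the ring $(e_n-e_{N+1})R$, of \emph{type} $[n,N]$.
\item[ii)] If there is a largest break $n$, the ring $e_nR$, of type $[n,\infty]$.
\item[iii)] If there is no largest break, the ring $R/(1-e_m\mid m\text{ a break})$, of type $[\infty,\infty]$.
\end{itemize}
We say that $R$ \emph{is a block} if it has exactly one block.
\end{defn}

The block of type $[n,N]$ is a quotient of $R$ by idempotents, its spectrum consists of the primes with height in $[n,N]$, and it is itself a block of this type. If $R$ has finitely many blocks, it is their product. A non-zero ring with connected spectrum is a block. For example, $\F_p[v_1,v_2^{\pm1}]$ is a block of type $[1,2]$, whereas $\F_p[v_1^{\pm1}]\times\F_p[v_2^{\pm1}]$ has blocks of types $[1,1]$ and $[2,2]$.

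Let $R$ be a block of type $[n,N]$ with $n<\infty$. Then $I_nR$ is nilpotent, $I_{N+1}R=R$ if $N<\infty$, and no $m$ with $n<m\le N$ is a break. Moreover $R$ has a prime of height $n$: this is clear if $n=N$, and otherwise it holds because $n+1$ is not a break.

\section{Descent of flatness}\label{descent}

\subsection{Two classical results}
Part i) of the next proposition is due to J.-P. Olivier \cite{O}, and part ii) goes back to D. Ferrand \cite{F}. We include the short proofs. Recall that a ring map $T\to B$ is \emph{pure} if $M\to B\otimes_TM$ is injective for every $T$-module $M$. It suffices to check this for finitely presented $M$.

\begin{prop}\label{classical}
Let $T\to B$ be a ring map and $M$ a $T$-module such that $B\otimes_TM$ is flat over $B$. Then $M$ is flat over $T$ in each of the following cases.
\begin{itemize}
\item[i)] $T\to B$ is pure.
\item[ii)] $T\to B$ is injective, and $M/\ag M$ is flat over $T/\ag$ for some nilpotent ideal $\ag\subseteq T$.
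\end{itemize}
\end{prop}

\begin{proof}
i) Write $M=F/K$ with $F$ free. We must show that $K\cap IF=IK$ for every ideal $I$. Let $h\in K\cap IF$. As $B\otimes_TM$ is flat, $1\otimes h$ lies in the image of $B\otimes_TIK$ in $B\otimes_TF$. So $h$ vanishes in $B\otimes_T(F/IK)$, and by purity $h\in IK$.

ii) Put $\ag_k:=T\cap\ag^kB$, which is zero for large $k$. We show by induction that $M/\ag_kM$ is flat over $T/\ag_k$. This holds for $k=1$ because $\ag\subseteq\ag_1$. The square-zero ideal $L:=\ag_k/\ag_{k+1}$ embeds into $L':=\ag^kB/\ag^{k+1}B$. In
\[ L\otimes_TM\longrightarrow L'\otimes_TM\longrightarrow(B/\ag^{k+1}B)\otimes_TM \]
the first map is injective because $L$ and $L'$ are $T/\ag$-modules, and the second because $B\otimes_TM$ is flat over $B$. Hence $L\otimes_TM\to M/\ag_{k+1}M$ is injective. The local criterion of flatness completes the induction.
\end{proof}

\subsection{Coverings}

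\begin{defn}
Let $R$ and $T$ be $A$-algebras. We say that $R$ \emph{covers} $T$ if $\Gamma(T,R)$ is faithfully flat over $T$.
\end{defn}

\begin{prop}\label{formal}
\begin{itemize}
\item[i)] If $R$ covers $T$, then $R$ covers every $T$-algebra and every algebra covered by $T$.
\item[ii)] $R$ is admissible if and only if it covers itself. In this case $R$ covers $T$ if and only if $\Spec T\to\Xg$ factors through $\Yg_R$.
\item[iii)] If $R$ has a prime of height $a<\infty$, then $R$ covers every $T$ with $I_aT=0$ and $v_a\in T^\times$.
\end{itemize}
\end{prop}

\begin{proof}
Being covered by $R$ depends only on the morphism $\Spec T\to\Xg$, is stable under base change and is fpqc local on $\Spec T$. If $R$ covers $T$, then $\Spec T\to\Xg$ factors through $\Spec R$ over the fpqc cover $\Spec\Gamma(T,R)$. This gives i). It also gives ii), since $\Spec\Gamma_R\to\Spec R$ has a section. In iii), the ring $R':=(R/I_aR)[v_a^{-1}]$ is non-zero and Landweber exact over $A/I_a$ of height $a$, and $\Gamma(T,R)=\Gamma(T,R')$ by (\ref{eta}). Now apply Theorem \ref{known}.
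\end{proof}

If $R$ is admissible, then ii) shows that $R$ covers $B_T:=\Gamma(T,R)$ for every $T$. Since $\Gamma(B_T,R)=B_T\otimes_TB_T$, this says that
\begin{equation}\label{selfflat}
B_T\otimes_TB_T\ \text{ is flat over }B_T.
\end{equation}

\begin{prop}\label{criteria}
An admissible algebra $R$ covers $T$ in each of the following cases.
\begin{itemize}
\item[i)] $T\to\Gamma(T,R)$ is pure.
\item[ii)] $T\to\Gamma(T,R)$ is injective, and $R$ covers $T/\ag$ for some nilpotent ideal $\ag$. The injectivity holds if $T$ is a subalgebra of an algebra covered by $R$.
\item[iii)] $T$ is noetherian, and for some $f\in T$, $R$ covers $T[f^{-1}]$ and all $T/f^rT$.
\end{itemize}
\end{prop}

\begin{proof}
In cases i) and ii), $B_T$ is flat over $T$ by (\ref{selfflat}) and Proposition \ref{classical} applied to $M=B_T$, and $\Spec B_T\to\Spec T$ is surjective. In case iii), let $M$ be a finitely generated $T$-module. An element in the kernel of $M\to B_T\otimes_TM$ is killed by a power of $f$ and lies in $f^rM$ for all $r$. It is zero because the $f$-power torsion of $M$ has bounded exponent. So i) applies.
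\end{proof}

\section{Flatness and change of rings}\label{change}

\subsection{The heights of an admissible algebra}
Let $a<\infty$ and $a\le b\le\infty$. We say that $R$ \emph{covers $[a,b]$} if it covers every $A/I_a$-algebra of height at most $b$. By Theorem \ref{known} and Proposition \ref{formal}, i), this holds as soon as $R$ covers one algebra of height $b$ which is Landweber exact over $A/I_a$.

\begin{prop}\label{adjacent}
Let $R$ be admissible and suppose that $m\ge1$ is not a break of $R$. Then $R$ covers $[m-1,m]$.
\end{prop}

\begin{proof}
Put $B:=\Gamma(A,R)$, so that $\Gamma(T,R)=T\otimes_AB$. Let $D$ be the localisation of $A/I_{m-1}$ at the prime ideal $(v_{m-1})$. This is a discrete valuation ring with uniformiser $v_{m-1}$, and it is Landweber exact over $A/I_{m-1}$ of height $m$. Assume that $R$ does not cover $D$. By Proposition \ref{criteria}, i), the map $D\to D\otimes_AB$ is not pure. Finitely generated $D$-modules are sums of cyclic ones, so $v_{m-1}^j\in v_{m-1}^{j+1}(D\otimes_AB)$ for some $j\ge0$. Clearing denominators, we find $g\in A-I_m$ such that $g\,v_{m-1}^j\in(I_{m-1},v_{m-1}^{j+1})B$. By faithful flatness,
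\begin{equation}\label{relation}
g\,v_{m-1}^j\in(I_{m-1},v_{m-1}^{j+1})\,T\qquad\text{for every $T$ covered by $R$.}
\end{equation}
Choose $l\ge m$ such that $g$ involves only $v_1,\ldots,v_l$. Let $\bar g\in\F_p[v_m,\ldots,v_l]$ be the reduction of $g$ modulo $I_m$. It is non-zero. Fix $r>j+\deg\bar g$, where $\deg$ is the total degree as a polynomial.

The complement of $V(I_mR)$ is quasi-compact and open but not closed, so it is not stable under specialisation. Hence there are primes $\qg\subseteq\pg$ of $R$ such that $\qg$ has height $a<m$ and $\pg$ has height at least $m$. Put
\[ T:=(R/\qg)[\epsilon_{a+1},\ldots,\epsilon_l]/(\epsilon_{a+1},\ldots,\epsilon_l)^r . \]
We make $T$ an $A$-algebra by sending $v_i$ to $v_i+\epsilon_i$ for $a<i\le l$, and all other $v_i$ to their images in $R/\qg$. Then $I_aT=0$, and $v_a$ is a non-zero-divisor because $T$ is free over the domain $R/\qg$. So $T$ is a subalgebra of $T[v_a^{-1}]$, which is covered by $R$ by Proposition \ref{formal}, iii). The quotient of $T$ by the nilpotent ideal generated by the $\epsilon_i$ is $R/\qg$, which is also covered by $R$. By Proposition \ref{criteria}, ii), $R$ covers $T$, and (\ref{relation}) holds in $T$.

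Let $\kappa$ be the residue field at $\pg$, let $\bar v_i\in\kappa$ be the image of $v_i$, and put
\[ h:=\bar g(\bar v_m+\epsilon_m,\ldots,\bar v_l+\epsilon_l)\in\kappa[\epsilon_m,\ldots,\epsilon_l]. \]
This is a non-zero polynomial of degree less than $r-j$. If $a=m-1$, we cancel $v_{m-1}^j$ in (\ref{relation}) and reduce modulo $\pg$. This gives $h\in(\epsilon_m,\ldots,\epsilon_l)^r$. If $a<m-1$, we reduce (\ref{relation}) modulo $\pg$ and the $\epsilon_i$ with $i<m-1$. Then $I_{m-1}$ maps to zero and $v_{m-1}$ maps to $\epsilon_{m-1}$, and the coefficient of $\epsilon_{m-1}^j$ gives $h\in(\epsilon_m,\ldots,\epsilon_l)^{r-j}$. In both cases we have a contradiction.
\end{proof}

\begin{prop}\label{glue}
Let $R$ be admissible and $a<b\le\infty$. If $R$ covers $[m-1,m]$ for all finite $m$ with $a<m\le b$, then $R$ covers $[a,b]$.
\end{prop}

\begin{proof}
For finite $b$ we use induction on $b-a$. We may assume that $b\ge a+2$ and that $R$ covers $[a+1,b]$. The ring $T:=\Z_{(p)}[v_1,\ldots,v_{b-1},v_b^{\pm1}]/I_a$, with $v_i\mapsto0$ for $i>b$, is noetherian and Landweber exact over $A/I_a$ of height $b$. As $R$ covers $[a,a+1]$, it covers $T[v_a^{-1}]$ and $(T/v_a^rT)[v_{a+1}^{-1}]$. The latter ring contains $T/v_a^rT$, and $R$ covers $T/v_aT$. So $R$ covers all $T/v_a^rT$ by Proposition \ref{criteria}, ii), and then $T$ by Proposition \ref{criteria}, iii).

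Now let $b=\infty$ and $T:=A/I_a$. Let $M$ be a finitely presented $T$-module. Choose $c>a$ such that a presentation of $M$ involves only the $v_i$ with $i<c$. Then $M\to M[v_c^{-1}]$ is injective. Since $R$ covers $[a,c]$, it covers $T[v_c^{-1}]$, and therefore $M\to\Gamma(T,R)\otimes_TM$ is injective. So Proposition \ref{criteria}, i) applies to $T$.
\end{proof}

\subsection{The algebraic stacks associated with admissible algebras}
Let $R$ be a block of type $[n,N]$ with $n<\infty$. Then $J(R)$ contains a power of $I_n$. Also $R$ covers $(A/I_n)[v_n^{-1}]$ by Proposition \ref{formal}, iii), so $J(R)\subseteq I_n$. We can now prove our main result.

\begin{theorem}\label{main}
Let $R$ be a block of type $[n,N]$ with $n<\infty$ and $N\le\infty$, and put $J:=J(R)$. The following are equivalent.
\begin{itemize}
\item[i)] $(R,\Gamma_R)$ is a flat Hopf algebroid.
\item[ii)] $\Spec R\to\Zg(J)$ is flat.
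\item[iii)] $R/I_nR$ is Landweber exact over $A/I_n$, and $\Tor_1^{A/J}(A/I_n,R)=0$.
\end{itemize}
If these conditions hold, the stack associated with $(R,\Gamma_R)$ is
\[ \Yg_R=\Zg(J)\cap\Ug^{\le N}. \]
\end{theorem}

\begin{proof}
Put $B:=\Gamma(A,R)$. Condition ii) means that $B$ is flat over $A/J$. It implies i) because $\Gamma_R=R\otimes_{A/J}B$.

As $I_n/J$ is nilpotent, $B$ is flat over $A/J$ if and only if $B/I_nB$ is flat over $A/I_n$ and $(I_n/J)\otimes_AB\to B$ is injective. By Theorem \ref{known}, the first condition says that $R/I_nR$ is Landweber exact over $A/I_n$. Since $I_n/J\to A/J$ is a map of comodules, the map in the second condition is the base change of $(I_n/J)\otimes_AR\to R$ along the faithfully flat map $R\to B$. So ii) and iii) are equivalent.

Assume i). Then $R$ covers $[n,N]$. This follows from Proposition \ref{formal}, iii) if $n=N$, and from Propositions \ref{adjacent} and \ref{glue} if $n<N$. If $N=\infty$ let $T:=A/J$, and otherwise let $T$ be any of the rings $(A/J)[v_i^{-1}]$ with $n\le i\le N$. The map $T\to T\otimes_AB$ is injective by the definition of $J$. The ideal $I_nT$ is nilpotent, and $R$ covers $T/I_nT$. By Proposition \ref{criteria}, ii), $R$ covers $T$.

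The schemes $\Spec T$ form an open cover of the preimage of $\Zg(J)\cap\Ug^{\le N}$ in $\Spec A$, and $\Spec R\to\Xg$ factors through this substack. Hence $\Spec R\to\Zg(J)\cap\Ug^{\le N}$ is faithfully flat. This proves ii) and the last assertion.
\end{proof}

\begin{cor}\label{substacks}
The connected algebraic substacks of $\Xg$ which contain a point of finite height are exactly the stacks $\Zg(J)\cap\Ug^{\le N}$, where $J$ is an invariant ideal with radical $I_n$ for some finite $n\le N\le\infty$. If for $N<\infty$ one requires $A/J$ to have no $I_{N+1}$-torsion, the pair $(J,N)$ is uniquely determined by the substack.
\end{cor}

\begin{proof}
These stacks are quasi-compact, locally closed and irreducible, hence algebraic and connected. Conversely, write the given substack as $\Yg_R$ with $R$ admissible. The idempotents $e_m$ have equal images under the two maps $R\to\Gamma_R$, so they descend to $\Yg_R$ and are $0$ or $1$. Thus $R$ is a block and Theorem \ref{main} applies. For $N<\infty$ the ring $A/J(R)$ has no $I_{N+1}$-torsion, because it embeds into $\Gamma(A,R)$, where $I_{N+1}$ generates the unit ideal. Finally, $N$ is the largest height of a point of the substack, and under the condition on torsion $\Zg(J)$ is the smallest closed substack containing it.
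\end{proof}

The theorem extends to infinite height whenever a form of Nakayama's lemma is available. We call $R$ \emph{connective} if it is a graded $A$-algebra concentrated in even non-negative degrees.

\begin{prop}\label{tame}
Let $R$ be a block of type $[\infty,\infty]$, and assume that $I_\infty R$ is nilpotent or that $R$ is connective. Put $J:=J(R)$. Then $R$ is admissible if and only if $\Tor_1^{A/J}(\F_p,R)=0$, and in this case $\Yg_R=\Zg(J)$.
\end{prop}

\begin{proof}
The ring $A/J$ has $I_\infty/J$ as its only prime, and $B:=\Gamma(A,R)\ne0$. So if $B$ is flat over $A/J$, then $R$ is admissible and $\Yg_R=\Zg(J)$. As in the proof of Theorem \ref{main}, the vanishing of $\Tor_1$ is equivalent to the injectivity of $\mu:(I_\infty/J)\otimes_AB\to B$. It remains to show that admissibility implies injectivity of $\mu$, and that injectivity of $\mu$ implies flatness of $B$ over $A/J$. If $I_\infty R$ is nilpotent, these follow from Proposition \ref{criteria}, ii) and from the local criterion of flatness.

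If $R$ is connective, the $A$-algebra $B$ is a Laurent polynomial ring over $\BP_*\BP\otimes_AR$. We replace $B$ by this connective algebra, which does not affect (\ref{selfflat}). As $p$ is nilpotent in $A/J$, Nakayama's lemma holds for graded $A/J$-modules which are bounded below. Hence $B$ is free over $A/J$ if $\mu$ is injective.

Let $R$ be admissible and put $J_k:=\ker(A\to B/I_\infty^kB)$. By (\ref{selfflat}) and Proposition \ref{classical}, ii), $B/I_\infty^kB$ is flat over $A/J_k$. So $(I_\infty/J_k)\otimes_A(B/I_\infty^kB)\to B/I_\infty^kB$ is injective. In any given degree this map agrees with $\mu$ for large $k$, because $I_\infty^kB$ vanishes up to that degree.
\end{proof}

We now pass from blocks to arbitrary algebras.

\begin{prop}\label{blocks}
An $A$-algebra is admissible if and only if all its blocks are. Two admissible algebras $R$ and $S$ satisfy $\Yg_R=\Yg_S$ if and only if their blocks have the same types and blocks of the same type have the same associated stack.
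\end{prop}

\begin{proof}
Let $R'$ be the block of $R$ of type $[n,N]$, and let $T$ be an algebra whose primes all have height in $[n,N]$. Then $\Gamma(T,R)=\Gamma(T,R')$, since the idempotents generating $\ker(R\to R')$ lie in every prime of $\Gamma(T,R)$. Being covered by $R$ can be checked on local rings, and every local ring of an algebra is a local ring of one of its blocks. This proves the first assertion and the sufficiency in the second.

If $\Yg_R=\Yg_S$, then $\Gamma(R,S)$ is faithfully flat over $R$ and over $S$. A faithfully flat morphism of affine schemes is a topological quotient map, so $R$ and $S$ have the same breaks and the same heights of primes. Thus their blocks have the same types, and corresponding blocks cover each other by the first paragraph.
\end{proof}

\begin{cor}\label{general}
\begin{itemize}
\item[i)] Assume that $R$ is of finite height, or noetherian, or connective. Then $R$ is a finite product of blocks $R_i$, of types $[n_i,N_i]$ say. It is admissible if and only if every $R_i$ satisfies condition iii) of Theorem \ref{main}, with the condition of Landweber exactness omitted if $n_i=\infty$. In this case
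\[ \Yg_R=\coprod_i\ \Zg(J(R_i))\cap\Ug^{\le N_i}. \]
\item[ii)] A reduced algebra $R$ is admissible if and only if each of its blocks of type $[n,N]$ with $n<\infty$ is Landweber exact over $A/I_n$. In this case $\Yg_R$ depends only on the set of types of the blocks of $R$.
\end{itemize}
\end{cor}

\begin{proof}
If $R$ is noetherian, then $I_\infty R=I_mR$ for some $m$. So only finitely many heights occur, and $I_\infty$ is nilpotent on a block of type $[\infty,\infty]$. If $R$ is connective, so are its blocks, and a block with $N<\infty$ has type $[0,0]$ for degree reasons. If $R$ is reduced, a block $R'$ of type $[n,N]$ is reduced, so $J(R')=I_n$ and the condition on $\Tor_1$ is empty. Now combine Theorem \ref{main} with Propositions \ref{tame} and \ref{blocks}.
\end{proof}

In particular, for a reduced algebra with connected spectrum and a prime of finite height, the hypothesis of \cite[Theorem 26]{N} is necessary for $\Gamma_R$ to be flat. These criteria also apply to $\MU_*$-algebras one prime at a time, because flatness can be checked after localising at each $p$, where the formal group law becomes isomorphic to a $p$-typical one.

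\subsection{Comodule categories}

\begin{cor}
Let $R$ be an admissible block of type $[n,N]$ with $n<\infty$.
\begin{itemize}
\item[i)] The category of $\Gamma_R$-comodules is equivalent to the category of those $\Gamma$-comodules $M$ which satisfy $J(R)M=0$ and, if $N<\infty$, restrict isomorphically to the sections of $\widetilde M$ over $\Spec A-V(I_{N+1})$.
\item[ii)] If $S$ is an admissible block of the same type with $J(S)=J(R)$, then the tensor categories of $\Gamma_R$-comodules and of $\Gamma_S$-comodules are equivalent, and for every $\Gamma$-comodule $M$
\[ \Ext^*_{\Gamma_R}(R,R\otimes_AM)\simeq\Ext^*_{\Gamma_S}(S,S\otimes_AM). \]
\end{itemize}
\end{cor}

\begin{proof}
By \cite[3.4]{N}, $\Gamma_R$-comodules are quasi-coherent sheaves on $\Yg_R$, and $\Ext^*_{\Gamma_R}(R,-)$ is their cohomology. So ii) follows from Theorem \ref{main}. By the same theorem $\Yg_R\to\Xg$ is a quasi-compact immersion. Push-forward along it is therefore fully faithful, and its essential image can be tested over $\Spec A$ \cite[Proposition 22]{N}. This gives i).
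\end{proof}

\section{The point of infinite height}\label{infinite}

In this section we show that the restriction $n<\infty$ in Theorem \ref{main} cannot be removed.

\begin{theorem}\label{example}
There is an admissible block $R$ of type $[\infty,\infty]$ such that the monomorphism of algebraic stacks $\Yg_R\to\Xg$ is not representable. In particular, $\Yg_R$ is not locally closed in $\Xg$.
\end{theorem}

We will construct a formal group law whose coefficients $v_s$ are nilpotent but come closer and closer to being units. In the sense of almost mathematics \cite{GR}, its only automorphisms are the elements of $\Z_p^\times$, and its isomorphism class remembers the parameters on which it depends.

\subsection{Automorphisms in finite height}
Let $T$ be an $A$-algebra with $pT=0$. Let $H_T:=\Gamma_T\otimes_{T\otimes T}T$ be the $T$-algebra representing automorphisms of the formal group law over $T$. It is generated by $b_0^{\pm1},b_1,b_2,\ldots$, where $\sum_ib_iz^{i+1}$ is the universal automorphism. Let $C_T$ be the ring of locally constant functions $\Z_p^\times\to T$.

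For $c\in\Z_p^\times$ write $[c](z)=\sum_ib_i(c)z^{i+1}$. As $[p^s](z)\equiv0\bmod z^{p^s}$, the $b_i(c)$ with $i<s$ depend only on $c$ modulo $p^s$. So we have a map of $T$-algebras
\[ \theta_T:H_T\longrightarrow C_T,\qquad b_i\mapsto(c\mapsto b_i(c)), \]
which is compatible with base change and with isomorphisms of formal group laws.

We use two standard facts, for $1\le s<\infty$. First, by a theorem of M. Lazard, if $I_sT=0$ and $v_s\in T^\times$, then $H_T$ is a filtered colimit of finite \'etale $T$-algebras \cite[Lecture 14]{Lu}; see also \cite[section 5]{G}. Second, by a theorem of Dieudonn\'e and Lubin, the endomorphism ring of a formal group law of height $s$ over an algebraically closed field is the maximal order of a central division algebra of dimension $s^2$ over $\Q_p$ \cite[Appendix A2.2]{R}.

\begin{prop}\label{idempotents}
Let $s\ge1$. If $pT=0$, $I_sT$ is nilpotent and $v_s\in T^\times$, then $\theta_T$ is surjective and its kernel is generated by idempotents.
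\end{prop}

\begin{proof}
For surjectivity we may assume that $I_sT=0$. Then $[p^j](z)$ begins with a unit times $z^{p^{sj}}$. So the coefficients of $[c](z)$ in degrees less than $p^{sj}$ depend only on $c$ modulo $p^j$. If $c\not\equiv c'$ modulo $p^j$, then $[c](z)-[c'](z)$ has a unit coefficient in one of these degrees. By interpolation, the image of $\theta_T$ contains the characteristic function of each class modulo $p^j$.

For general $T$, write $H_{T/I_sT}$ as a filtered colimit of finite \'etale algebras, and lift these to finite \'etale $T$-algebras $E_\alpha$. We obtain a map $\varinjlim E_\alpha\to H_T$, which is surjective because it is so modulo a nilpotent ideal. Each $E_\alpha\to C_T$ factors through a finite \'etale subalgebra of $C_T$, so its kernel is generated by an idempotent.
\end{proof}

\begin{prop}\label{transchromatic}
Let $s\ge1$, $T:=(A/I_s)[v_{s+1}^{-1}]$ and $h\in\ker\theta_T$. For every $K\ge1$ there is $r\ge0$ such that $v_s^rh\in v_s^{r+K}H_T$.
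\end{prop}

\begin{proof}
Let $D:=\bar\F_p[[\pi]]$, with $v_s\mapsto\pi$, $v_{s+1}\mapsto1$ and all other $v_i\mapsto0$. By Theorem \ref{known}, $\Gamma(T,D)$ is faithfully flat over $T$ and flat over $D$. Over $\Gamma(T,D)$ the two formal group laws are isomorphic, and $v_s$ and $\pi$ differ by a unit. It is therefore enough to prove the assertion with $D$ in place of $T$.

Every endomorphism $f$ of the formal group law over $D$ lies in $\Z_p$. Indeed, the geometric generic fibre shows that $f$ is integral over $\Z_p$ and that $\Z_p[f]\otimes\Q$ is a field whose degree over $\Q_p$ divides $s$. The special fibre shows that this degree divides $s+1$.

Let $H'$ be the quotient of $H_D$ by its $\pi$-power torsion. It is flat over $D$. The ring $H'/\pi H'$ is a quotient of $H_{\bar\F_p}$, so it is the ring of locally constant $\bar\F_p$-valued functions on a profinite set $\Pi$. Lifting idempotents and using flatness, we identify $H'/\pi^KH'$ with the ring of locally constant functions $\Pi\to D/\pi^K$, compatibly for all $K$. As $D$ is complete, each point of $\Pi$ defines a $D$-algebra map $H_D\to D$, that is, an automorphism over $D$. This automorphism is $[c]$ for some $c\in\Z_p^\times$, so $h$ vanishes on it. Hence $h$ maps to zero in $H'/\pi^KH'$, which is the assertion.
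\end{proof}

\subsection{A rigid formal group law}
Let $q_1,q_2,\ldots$ be powers of $p$, greater than $1$, to be chosen below. Put $Q_s:=q_1\cdots q_s$, $Q_0:=1$ and
\[ P:=\F_p[t^{1/p^\infty}]/(t^a\mid a>1),\qquad \tau_s:=t^{1/Q_s}\in P. \]
Thus $\tau_s\neq0$, $\tau_{s-1}=\tau_s^{q_s}$ and $\tau_s^{Q_s+1}=0$. The maximal ideal $\nn=(\tau_0,\tau_1,\ldots)$ of $P$ is nil and satisfies $\nn^2=\nn$. It is also flat: inspection of monomials shows that it is the colimit of copies of $P$ along the multiplications by $t^{1/Q_s-1/Q_{s+1}}$.

A $P$-module is \emph{almost zero} if it is killed by $\nn$. A map $f$ is an \emph{almost isomorphism} if its kernel and cokernel are almost zero. Equivalently, $\nn\otimes_Pf$ is an isomorphism. In particular, almost isomorphisms are stable under base change. We call a $P$-algebra $T$ with an $A$-algebra structure \emph{adapted} if $v_s\in\tau_sT^\times$ for all $s\ge1$.

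\begin{prop}\label{almostaut}
If each $q_s$ exceeds a certain bound, which depends only on $s$ and $q_1,\ldots,q_{s-1}$, then $\theta_T$ is an almost isomorphism for every adapted $T$.
\end{prop}

\begin{proof}
Fix $s\ge1$ and put $A_s:=A/(p,I_s^{Q_{s-1}+1})$. For $c\in(\Z/p^s)^\times$ let $1_c$ be the characteristic function of the class $c$. By Proposition \ref{idempotents} there are $f_c\in H_{A_s}[v_s^{-1}]$ with $\theta(f_c)=1_c$. The finitely many elements $1-\sum_cf_c$ and $f_c(b_i-b_i(c))$, $i<s$, lie in $\ker\theta$. So they are multiples of a single idempotent $f\in\ker\theta$. We replace $f_c$ by $(1-f)f_c$ and clear denominators. This yields $K\ge0$ and $f,f_c\in H_{A_s}$ with
\begin{equation}\label{partition}
\begin{gathered}
\theta(f)=0,\qquad\theta(f_c)=v_s^K1_c,\qquad f+\textstyle\sum_cf_c=v_s^K,\\
f^2=v_s^Kf,\qquad f_c(b_i-b_i(c))=0\quad(i<s).
\end{gathered}
\end{equation}
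By Proposition \ref{transchromatic} there are $r,L\ge0$ with
\begin{equation}\label{divisible}
v_{s+1}^Lv_s^rf\in(I_s,v_s^{r+K+1})H_{A_s}.
\end{equation}
The integers $K,r,L$ depend only on $s$ and $Q_{s-1}$. We require that $q_s\ge r+2K+1$ and $q_{s+1}>L$.

Let $T$ be adapted. Then $I_sT\subseteq\tau_{s-1}T$, so $T$ is an $A_s$-algebra, and (\ref{divisible}) gives $\tau_{s+1}^L\tau_s^rf=\tau_s^{r+K+1}g$ for some $g\in H_T$. Multiply this by $f$ and put $w:=\tau_{s+1}^L\tau_s^{r+K}f$. By (\ref{partition}), a unit multiple of $w$ equals $\tau_{s+1}^{q_{s+1}-L}g\,w$. As $\tau_{s+1}$ is nilpotent, $w=0$. Hence $\tau_s^{r+K+1}f=0$ in $H_T$.

Let $h\in\ker\theta_T$. For all large $s$, $h$ is a polynomial in $b_0^{\pm1},b_1,\ldots,b_{s-1}$. Then (\ref{partition}) gives $f_ch=f_c\cdot\theta_T(h)(c)=0$, and so $v_s^Kh=fh$. It follows that $\tau_s^{r+2K+1}h=0$, whence $\tau_{s-1}h=0$. Thus $\ker\theta_T$ is almost zero. So is the cokernel, because the image contains $\tau_{s-1}1_c$ for all $s$ and all $c\in(\Z/p^s)^\times$.
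\end{proof}

Put $d_s:=p^s-1$ and $m_s:=d_{s+1}q_{s+1}-d_s$ for $s\ge1$. The integer $m_s$ is positive, prime to $p$ and divisible by $p-1$. We now fix the $q_s$ recursively so that Proposition \ref{almostaut} holds and, for all $s\ge1$,
\[ q_{s+1}>Q_s\qquad\text{and}\qquad q_{s+2}\equiv1\pmod{m_s}. \]
Then $m_{s+1}\equiv p^{s+1}(p-1)$ modulo $m_s$, so that $\gcd(m_s,m_{s+1})=p-1$.

Let $\Lambda:=\F_p[x^{\pm1/p^\infty},y^{\pm1/p^\infty}]$. Let $\lambda_4,\lambda_8,\lambda_{12},\ldots$ be a list of the elements $x^{1/p^j}$ and $y^{1/p^j}$, $j\ge0$, in which each of them occurs infinitely often. Put $\gamma_s:=\lambda_s^{1/q_{s+1}}$ if $4\mid s$, and $\gamma_s:=1$ otherwise. We make
\[ T_0:=P\otimes_{\F_p}\Lambda,\qquad v_s\mapsto\tau_s\gamma_s\quad(s\ge1), \]
into an adapted algebra.

\begin{prop}\label{rigid}
The two maps $T_0\to\Gamma_{T_0}$ agree on $P$, and the composition $\Gamma_{T_0}\to H_{T_0}\to C_{T_0}$ is an almost isomorphism.
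\end{prop}

\begin{proof}
Put $W:=\Gamma_{T_0}$, and write $h$ and $h'$ for the left and right images of $h\in T_0$. By (\ref{eta}),
\begin{equation}\label{congruence}
\tau_s'\gamma_s'\equiv u^{d_s}\tau_s\gamma_s\pmod{\tau_{s-1}W}.
\end{equation}
If $\gamma_{j+1}=1$, we raise (\ref{congruence}) for $j+1$ to the power $q_{j+1}$. Since $\tau_j^{q_{j+1}}=0$, we obtain
\begin{equation}\label{exact}
\tau_j'=u^{d_{j+1}q_{j+1}}\tau_j .
\end{equation}
Let $s\equiv1\bmod4$, so that $\gamma_s=\gamma_{s+1}=\gamma_{s+2}=1$. For $j=s$ and $j=s+1$, comparison of (\ref{congruence}) and (\ref{exact}) gives $\tau_j(u^{m_j}-1)\in\tau_{j-1}W\subseteq\tau_j^2W$. So $u^{m_s}-1$ and $u^{m_{s+1}}-1$ lie in the ideal $\tau_{s+1}W+\Ann_W(\tau_s)$, and hence so does $u^{p-1}-1$. It follows that
\begin{equation}\label{unit}
u^{(p-1)q}\,\tau_s=\tau_s\qquad\text{for every power $q>Q_{s+1}$ of $p$.}
\end{equation}
Raising (\ref{exact}) for $j=s+1$ to the power $q_{s+1}$, and using (\ref{unit}) with $q=q_{s+2}$, we get $\tau_s'=\tau_s$. These $\tau_s$ generate $P$, which proves the first assertion.

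Now take $j=s+3$. By (\ref{congruence}), $\gamma_j'-u^{d_j}\gamma_j\in\tau_jW+\Ann_W(\tau_j)$. We raise this to the power $q_{j+1}$ and use (\ref{unit}) to get $\tau_s(\lambda_j'-\lambda_j)=0$. Each member $\lambda$ of our list occurs for arbitrarily large $j$, so $\lambda'-\lambda$ is killed by $\nn$. These differences generate the kernel of the surjection $W\to H_{T_0}$, which is therefore an almost isomorphism. We conclude by Proposition \ref{almostaut}.
\end{proof}

\subsection{The example}
Put
\[ S:=\Lambda[(x-1)^{-1}]\times\Lambda[(y-1)^{-1}],\qquad T:=T_0\otimes_\Lambda S,\qquad B:=\Gamma(A,T). \]
The ring $B$ is an $A$-algebra through the first factor. It is faithfully flat over $T$, and in particular flat over $P$. Since $I_\infty$ is invariant and $I_\infty T=\nn T$, the ideals $I_\infty B$ and $\nn B$ coincide. We call this ideal $\Ng$ and define
\[ R:=\F_p+\Ng\subseteq B. \]
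This is a variant of the functor $(-)_{!!}$ of \cite{GR}. The ring $R$ is a subalgebra over both $A$ and $P$, and $\Ng^2=\Ng=I_\infty R=\nn R$. As $\Ng$ is nil, $\Spec R$ is a single point, and $R$ is a block of type $[\infty,\infty]$.

\begin{proof}[Proof of Theorem \ref{example}]
We regard $X:=R\otimes_AR$ and $B\otimes_AB$ as $R$-modules and $P$-modules through the first factor.

\emph{Step 1: $X$ is flat over $R$.} By Proposition \ref{rigid} we have an almost isomorphism
\[ \Gamma_T=S\otimes_\Lambda\Gamma_{T_0}\otimes_\Lambda S\longrightarrow F:=S\otimes_\Lambda C_{T_0}\otimes_\Lambda S. \]
The target is flat over $T$ because $S$ is flat over $\Lambda$. Thus $B\otimes_AB=B\otimes_T\Gamma_T$ maps by an almost isomorphism to the flat $B$-module $F':=B\otimes_TF$. For $h\in T_0$, the elements $h\otimes1$ and $1\otimes h$ have the same image in $F'$.

As $I_\infty$ kills $B/R$, the kernel and cokernel of $X\to B\otimes_AB$ are killed by $I_\infty^2$, hence by $I_\infty^2R=\Ng$. So $X\to F'$ is an almost isomorphism, and $\nn\otimes_PX\simeq\nn\otimes_PF'$. Since $F'$ is flat over $P$, the latter module injects into $F'$. Consequently
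\begin{equation}\label{embedding}
\nn X\simeq\nn\otimes_PF'\subseteq F'.
\end{equation}
Now $F'$ is a filtered colimit of finite free $B$-modules, and $\nn\otimes_PB=\nn\otimes_PR$ is flat over $R$. So $\nn X$ is flat over $R$.

Write $X=R\oplus X_0$, where $X_0$ is the kernel of the multiplication map. We have $X/\nn X=(R/\Ng)\otimes_AR=R/I_\infty R=\F_p$, so $X_0=\nn X_0$. Thus $X_0$ is a direct summand of $\nn X$, and $X$ is flat over $R$. Note also that $X_0$ injects into $F'$ by (\ref{embedding}).

\emph{Step 2: $R$ is admissible.} Let $\phi:\Spec T\to\Xg$ be the given morphism. The subalgebra $R=A\cdot1+I_\infty B$ is a subcomodule of $B$, so it defines a quasi-coherent subalgebra of $\phi_*\Oh_{\Spec T}$. Let $\Rg\to\Xg$ be its relative spectrum. Then $\Spec R=\Spec A\times_\Xg\Rg$ is faithfully flat over $\Rg$. Both morphisms in
\[ \Spec\Gamma_R\longrightarrow\Spec R\times_\Xg\Rg=\Spec X\longrightarrow\Spec R \]
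are therefore flat, and $R$ is admissible. Moreover $\Yg_R$ is the image of $\Rg\to\Xg$. Hence $Z:=\Spec A\times_\Xg\Yg_R$ is the quotient sheaf of $\Spec R$ by the flat equivalence relation $\Spec X$.

\emph{Step 3: $Z$ is not an algebraic space.} Suppose that it is. It has a single point, and it is separated because $Z\to\Spec A$ is a monomorphism. A quasi-separated algebraic space has a dense open subscheme \cite[Tag 06NH]{St}, so $Z=\Spec E$ is an affine scheme. Then $E\to R$ is faithfully flat, and $E$ is the equaliser of $R\rightrightarrows X$.

Let $h$ be one of $\tau_1$, $\tau_2(x-1)$ and $\tau_2(y-1)$. Then $h\in R$, and $h\otimes1-1\otimes h$ is an element of $X_0$ which maps to zero in $F'$. By Step 1 it is zero, so $h\in E$. Since $x-1$ and $y-1$ generate the unit ideal of $S$, and $\tau_1\in\tau_2\nn$, the element $\tau_1$ lies in the ideal of $R$ generated by $\tau_2(x-1)$ and $\tau_2(y-1)$. By faithful flatness,
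\begin{equation}\label{final}
\tau_1\in\bigl(\tau_2(x-1),\tau_2(y-1)\bigr)E.
\end{equation}

On the other hand, put $B_0:=\Gamma(A,T_0)$, so that $B=B_0\otimes_\Lambda S$. The two maps $B\rightrightarrows B_0\otimes_\Lambda S\otimes_\Lambda S$ are maps of $A$-algebras, so they agree on $E$. As $x-1,y-1$ is a regular sequence in $\Lambda$, the equaliser of $S\rightrightarrows S\otimes_\Lambda S$ is $\Lambda$. Since $B_0$ is flat over $\Lambda$, we conclude that $E\subseteq B_0$. Now (\ref{final}) gives $\tau_1\in(x-1,y-1)B_0$. As $B_0$ is faithfully flat over $T_0$, we get $\tau_1\in(x-1,y-1)T_0$. This is false, as one sees by sending all $x^{1/p^j}$ and $y^{1/p^j}$ to $1$.
\end{proof}

\end{document}
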